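\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\udim}{\overline{\dim}_{B}}
\newcommand{\ldim}{\underline{\dim}_{B}}
\DeclareMathOperator{\dist}{dist}

\title{Multi-rotation sets of minimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1,\alpha_1,\dots,\alpha_k$ be rationally independent. We prove Yu's conjecture that an orbit of these $k$ rotations, applied in any order, has lower box dimension at least $1/k$. An orbit of box dimension $1/k$ exists if and only if $(\alpha_1,\dots,\alpha_k)$ is not very well approximable, and then there is even one of Assouad dimension $1/k$. This covers almost every vector and every algebraic one. Along positive density sets of times the Assouad dimension is still at least $1/k$. For $k\le3$, if the box dimension vanishes along such a set, then every orbit has upper box dimension one.

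\tableofcontents
\end{abstract}

\section{Introduction}

\subsection{Background and results}

Let $\alpha=(\alpha_1,\dots,\alpha_k)\in\R^k$, and call $\alpha$ \emph{independent} if $1,\alpha_1,\dots,\alpha_k$ are linearly independent over $\Q$. An \emph{$\alpha$-orbit} is a sequence $(t_n)_{n\ge0}$ in $\R/\Z$ with increments in $\{\alpha_1,\dots,\alpha_k\}$. An \emph{$\alpha$-set} is a non-empty $E\subseteq\R/\Z$ with $E\subseteq\bigcup_i(E-\alpha_i)$. Orbits and their closures are $\alpha$-sets, and every $\alpha$-set contains an orbit. For $k=2$ these are the $\alpha\beta$-sets of Engelking \cite{En} and Katznelson \cite{Ka}.

Katznelson found independent pairs admitting a closed $\alpha$-set of Hausdorff dimension zero. Box dimension behaves differently. For independent $\alpha$, Feng and Xiong \cite{FX} proved that $\ldim E\ge1/2$ when $k=2$, and that $\ldim E\ge1/(k+1)$ in general. Yu \cite{Yu} obtained $\ldim E\ge1/k$ for algebraic $\alpha$, and conjectured this bound for all independent $\alpha$. Baker \cite{Ba} showed that $\udim E=1$ when $k=2$ and exactly one of the two angles is a Liouville number. In the other direction, Hochman \cite{Ho} refined Katznelson's method to construct an independent pair together with a set of box dimension $1/2$. He suggested that $1/k$ should be attainable for every $k$.

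We prove both the conjectured bound and its sharpness, and determine exactly which vectors attain it. With $\|\cdot\|$ denoting sup-norm distance to the nearest integer point, let
\[
\lambda(\alpha)=\sup\{\tau \mid \|q\alpha\|\le q^{-\tau}\text{ for infinitely many }q\in\N\}.
\]
Dirichlet's theorem gives $\lambda(\alpha)\ge1/k$, and $\alpha$ is \emph{very well approximable} if $\lambda(\alpha)>1/k$.

\begin{thm}\label{thm:main}
Let $k\ge2$ and let $\alpha\in\R^k$ be independent. Every $\alpha$-set $E$ satisfies $\ldim E\ge1/k$. Moreover, the following are equivalent:
\begin{enumerate}
\item There is an $\alpha$-set with $\udim E=1/k$.
\item There is a compact $\alpha$-set whose Hausdorff, box and Assouad dimensions all equal $1/k$.
\item $\alpha$ is not very well approximable.
\end{enumerate}
\end{thm}

Condition (3) holds for almost every $\alpha$ by the Borel--Cantelli lemma, and for every independent algebraic $\alpha$ by Schmidt's theorem \cite{Sc}. For instance, $(\sqrt2,\sqrt3)$ admits a set of dimension $1/2$.\footnote{In \cite{Ho}, Yu's theorem is quoted as giving box dimension one for algebraic pairs. The statement proved in \cite{Yu} is the lower bound $1/k$.} Even for $k=2$, conclusion (2) goes beyond the example in \cite{Ho}, which contains arbitrarily long arithmetic progressions and so has Assouad dimension one.

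The equivalence comes from two estimates that hold for every independent vector.

\begin{thm}\label{thm:exponent}
Let $k\ge2$ and let $\alpha\in\R^k$ be independent.
\begin{enumerate}
\item There is a compact $\alpha$-set with $\dim_AE\le\lambda(\alpha)$.
\item If some $\alpha$-set has upper box dimension $s<1$, then
\[
\lambda(\alpha)\le\frac{(k-1)s^2}{1-s}.
\]
\end{enumerate}
\end{thm}

These estimates meet at $\lambda(\alpha)=1/k$. For $1/k<\lambda(\alpha)<\infty$ they leave a gap, and we do not determine the least dimension in that range.

We next restrict an orbit to a set of times $U\subseteq\N$ of positive upper Banach density $d^*(U)$. For $k=2$ and $U$ of positive upper density, Hochman \cite{Ho} proved that the Assouad dimension remains at least $1/4$. The following bound replaces $1/4$ by $1/2$. By Theorem \ref{thm:main} it is optimal for every $k$.

\begin{thm}\label{thm:assouad}
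If $\alpha\in\R^k$ is independent, $(t_n)$ is an $\alpha$-orbit and $d^*(U)>0$, then $\dim_A\{t_n\mid n\in U\}\ge1/k$.
\end{thm}

Hochman also constructed an independent pair and an orbit with a positive density subsequence of box dimension zero. He raised the question whether this can happen for an orbit of box dimension less than one. For upper box dimension the answer is no.

\begin{thm}\label{thm:dichotomy}
Let $k\le3$ and let $\alpha\in\R^k$ be independent. Suppose that $\udim\{t_n\mid n\in U\}=0$ for some $\alpha$-orbit $(t_n)$ and some $U$ with $d^*(U)>0$. Then every $\alpha$-set has upper box dimension one.
\end{thm}

This fails for every $k\ge4$. Take $(\alpha_1,\alpha_2)$ from the example just mentioned and choose the other coordinates at random. Almost surely $\alpha$ is independent, and Theorem \ref{thm:main} applied to $(\alpha_3,\alpha_4)$ gives an $\alpha$-set of dimension $1/2$.

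\subsection{Embeddings of self-similar sets}

Algom, Hochman and Wu \cite{AHW} pointed out that a dichotomy like Theorem \ref{thm:dichotomy} would settle their formulation of the Feng--Huang--Rao embedding conjecture \cite{FHR}. Combining their criteria with our results gives the following cases of it.

\begin{cor}\label{cor:embed}
Let $X,Y\subseteq\R$ be non-trivial strongly separated self-similar sets. Let $V$ be the $\Q$-span of the logarithms of the contraction ratios of $Y$, and let $k=\dim_\Q V$. Assume that the logarithm of some contraction ratio of $X$ is not in $V$. If $k\le3$, or if $\dim Y<1/k$, then no non-constant affine map sends $X$ into $Y$.
\end{cor}

In particular, this covers every $Y$ generated by two or three maps, with no Diophantine or dimension assumption.

\subsection{Organization}

After fixing notation in Section \ref{sec:notation}, we construct small $\alpha$-sets in Section \ref{sec:construction}. Section \ref{sec:lower} gives the lower bounds and completes the proofs of Theorems \ref{thm:main} and \ref{thm:exponent}. Theorem \ref{thm:assouad} is proved in Section \ref{sec:assouad}, and Theorem \ref{thm:dichotomy} and Corollary \ref{cor:embed} in Section \ref{sec:dichotomy}.

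\section{Notation}\label{sec:notation}

We write $N(E,\delta)$ for the least number of closed intervals (or arcs) of length $\delta$ that cover $E$. The box dimensions $\ldim E$ and $\udim E$ are the lower and upper limits of $\log N(E,\delta)/\log(1/\delta)$ as $\delta\to0$. The Assouad dimension $\dim_AE$ is the infimum of those $s$ for which there is a $C$ with
\[
N(E\cap I,\rho|I|)\le C\rho^{-s}\qquad\text{for all intervals $I$ and all $0<\rho\le1$}.
\]
For bounded sets it dominates $\udim E$ and is stable under finite unions. It is unchanged by closure, bi-Lipschitz maps and reduction modulo one.

For $U\subseteq\N$ let $d^*(U)=\lim_{Q\to\infty}\max_m|U\cap[m,m+Q)|/Q$. By subadditivity the limit is an infimum. So for \emph{every} $Q\in\N$, some $Q$ consecutive integers include at least $d^*(U)Q$ elements of $U$.

From now on $\alpha\in\R^k$ is independent. The sup norm of a vector $v$ is $|v|$. For $w=(v,m)\in\Z^k\times\Z$ put
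\[
L(w)=v\cdot\alpha+m,\qquad h(w)=|v|.
\]
Thus $L(w)\ne0$ for $w\ne0$. Constants implied by $O(\cdot)$, $\ll$ and $\gg$ may depend on $\alpha$ and, from Section \ref{sec:lower} on, on the orbit under discussion.

\section{An $\alpha$-set of Assouad dimension at most $\lambda(\alpha)$}\label{sec:construction}

Here we prove Theorem \ref{thm:exponent}(1). Write $\lambda=\lambda(\alpha)$. We may assume $\lambda<1$.

\subsection{Sketch of the construction}

As in \cite{Ka,Ho}, the orbit is coded by a hierarchy of words, each describing a nearly closed path. In those papers the angles are perturbed at every stage to close up the paths. Here $\alpha$ is given, so the adjustments must be made in the words.

We fix in advance a Cantor set defined by restricting binary digits, and make the orbit shadow it. A word of level $n+1$ runs through the possible values of the $n$-th block of digits, using one word of level $n$ for each step, and then returns near its starting point. We control its total displacement by replacing some of these level $n$ words by slight variants. Different words of level $n+1$ make their replacements in disjoint places. As a result each value of a digit block is perturbed in only one way, and this is what controls the Assouad dimension.

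\subsection{Two approximation lemmas}

Call $(Q,\delta)$ \emph{dense} if for every $y\in\R$ there is a $w\in\Z^{k+1}$ with $h(w)\le Q$ and $|L(w)-y|\le\delta$. The first lemma is a form of the classical transference between homogeneous and inhomogeneous approximation \cite[Chapter V]{Ca}.

\begin{lem}\label{lem:dense}
If $\tau>\lambda$, then $(\delta^{-\tau},\delta)$ is dense for all small $\delta$.
\end{lem}

\begin{proof}
Choose $\lambda<\tau'<\tau''<\tau$, so that $\|q\alpha\|\gg q^{-\tau'}$ for all $q\ge1$. Let $P=\lceil\delta^{-\tau''}\rceil$, and let $\nu$ be the law of $v\cdot\alpha\bmod1$ for $v$ uniform in $\{1,\dots,P\}^k$. Summing a geometric series gives $|\widehat\nu(q)|\le1/(2P\|q\alpha\|)$.

Fix an integer $r\ge2/(\tau''-\tau')$ and put $H=\lceil C/\delta\rceil$. By the Erd\H{o}s--Tur\'an inequality \cite[Chapter 2]{KN}, every arc $I$ satisfies
\[
\bigl|\nu^{*r}(I)-|I|\bigr|\ll\frac1H+\sum_{q=1}^H\frac{|\widehat\nu(q)|^r}{q}\le\frac{\delta}{C}+O_C\Bigl(\delta^2\log\frac1\delta\Bigr).
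\]
For large $C$ and then small $\delta$, it follows that every arc of length $\delta$ meets the support of $\nu^{*r}$. This support consists of points $v\cdot\alpha$ with $|v|\le rP\le\delta^{-\tau}$.
\end{proof}

The second lemma supplies a short list of corrections. It uses the standard device of a maximal dissociated set.

\begin{lem}\label{lem:correct}
Let $(Q,\delta)$ be dense, with $Q\ge2$ and $\delta\le1$. There is a set $B\subseteq\Z^{k+1}$ with $0\in B$ and $|B|=O(\log Q)$ such that:
\begin{enumerate}
\item $h(b)\le5Q$ and $|L(b)|\le6\delta$ for all $b\in B$.
\item Every $z\in\Z^{k+1}$ with $|L(z)|\le5\delta$ is a sum $b_1+\dots+b_M$ of elements of $B$, where $M=O((1+h(z)/Q)\log Q)$ and $|L(b_1+\dots+b_l)|\le6\delta$ for all $l\le M$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega$ be the finite set of all integer vectors satisfying the bounds in (1). Let $B_0\subseteq\Omega$ be maximal subject to having distinct subset sums. These sums have norm $O(|B_0|Q)$, so $2^{|B_0|}\ll(1+|B_0|Q)^{k+1}$, and hence $|B_0|=O(\log Q)$. By maximality, each element of $\Omega$ is a combination of $B_0$ with coefficients $0,\pm1$. Set $B=\{0\}\cup B_0\cup(-B_0)$.

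Given $z=(v,m)$, let $r=\lfloor h(z)/Q\rfloor+1$, $z_0=0$ and $z_r=z$. For $0<i<r$, round $iv/r$ to an integer vector and use density to find $z_i=(v_i,m_i)$ with $|v_i-iv/r|\le2Q$ and $|L(z_i)|\le\delta$. All the differences $z_i-z_{i-1}$ lie in $\Omega$. So $z$ is a sum of at most $r|B_0|$ elements of $B$.

It remains to order the terms. Their $L$-values, and the total $L(z)$, lie in $[-6\delta,6\delta]$. At each step append a term whose value has sign opposite to the current sum, or any term if that sum is zero. This keeps the sum in the interval. When no such term is left, the remaining terms move the sum monotonically to $L(z)$.
\end{proof}

\subsection{Parameters and routes}

Put $\delta_n=2^{-n^2}$. By Lemma \ref{lem:dense} there is a non-increasing sequence $\tau_n\to\lambda$ such that $(2^{\tau_nn^2},\delta_{n+2})$ is dense for all $n\ge1$. Define
\[
Q_n=2^{\sum_{i=1}^n(2i-1)\tau_i},\qquad s_n=\tau_n+n^{-1/2}.
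\]
Then $(Q_n,\delta_{n+2})$ is dense, $\log Q_n=O(n^2)$, and $1\le Q_{n+1}/Q_n\le2^{(2n+1)\tau_n}$. We work with $n\ge n_0$, where $n_0$ is large enough for the estimates below; in particular $s_n<1$.

Let $B_n$ be the set given by Lemma \ref{lem:correct} for $(Q_n,\delta_{n+1})$, so $|B_n|=O(n^2)$. After padding with zeros, we may assume that for $h(z)\le6Q_{n+1}$ the sums in that lemma all have the same number
\[
M_n=O(n^2Q_{n+1}/Q_n)
\]
of terms.

The permitted digits in the $n$-th block are
\[
J_n=\{j\in\Z\mid n^2<j\le(n+1)^2-6,\ \lfloor s_nj\rfloor>\lfloor s_n(j-1)\rfloor\}.
\]
Any $m$ consecutive integers include at most $s_nm+1$ elements of $J_n$, and $s_n(2n+1)-7\le|J_n|\le2n-5$. List the numbers $\sum_{j\in J_n}\epsilon_j2^{-j}$, $\epsilon_j\in\{0,1\}$, as
\[
0=\kappa_0<\kappa_1<\dots<\kappa_{R_n}<\delta_n,
\]
suppressing the dependence of $\kappa_i$ on $n$. Since $R_n+1=2^{|J_n|}$, we have
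\begin{equation}\label{eq:R}
R_n+1\ge2^{2\sqrt n-7}\,\frac{Q_{n+1}}{Q_n},\qquad(R_n+3)\delta_{n+2}\le\delta_{n+1}.
\end{equation}
We use three copies of this list:
\[
D_n=\{\kappa_0,\dots,\kappa_{R_n}\}+\{0,\delta_n,2\delta_n\}.
\]
The set $D_n$ consists of multiples of $64\delta_{n+1}$ in $[0,3\delta_n)$.

For $1\le i<i'\le R_n$, the \emph{route} associated with $[i,i']$ is the sequence
\[
\kappa_0,\dots,\kappa_i,\quad\delta_n+\kappa_i,\dots,\delta_n+\kappa_{i'},\quad2\delta_n+\kappa_{i'},\dots,2\delta_n+\kappa_{R_n},\quad0.
\]
Up to order, all routes have the same $R_n+3$ steps: the differences $\kappa_j-\kappa_{j-1}$, two steps $\delta_n$, and the final return to $0$. Let $G_n\subseteq[-3\delta_n,3\delta_n]$ be the set of values of these steps. The difference $\kappa_j-\kappa_{j-1}$ depends only on the leading digit that changes, so $|G_n|\le|J_n|+2$.

Thus $|G_{n+1}\times B_{n+1}|=O(n^3)$. By \eqref{eq:R}, for large $n$ we can assign to the pairs $(g,b)\in G_{n+1}\times B_{n+1}$ \emph{pairwise disjoint} integer intervals
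\[
I_n(g,b)=[i,i+M_n]\subseteq[1,R_n].
\]

\subsection{The construction}

We first choose vectors $w_n\in\Z^{k+1}$ with $|L(w_n)|\le\delta_n$. By density we can choose $w_{n_0}$ so that, in addition, its first $k$ coordinates exceed $6Q_{n_0}$. Given $w_n$, choose for each $g\in G_n$ a vector $a_n(g)$ with
\begin{equation}\label{eq:a}
h(a_n(g))\le Q_n,\qquad|L(w_n+a_n(g))-g|\le\delta_{n+2}.
\end{equation}
Let $w_{n+1}$ be the sum of $w_n+a_n(g)$ over the steps $g$ of a route, counted with multiplicity. This does not depend on the route. The steps sum to zero, so \eqref{eq:R} gives $|L(w_{n+1})|\le\delta_{n+1}$.

Next we define words $W_n(g,b)$ over $\{1,\dots,k\}$, for $(g,b)\in G_n\times B_n$. To $W_n(g,b)$ we attach the \emph{weight}
\[
w_n+a_n(g)+b,
\]
and we require that the first $k$ coordinates of the weight count the letters of the word. Reading the letter $i$ as rotation by $\alpha_i$, a word of weight $u$ then moves a point by $L(u)$ modulo one. At level $n_0$ the required counts are positive, and we take any words with these counts.

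Suppose level $n$ is defined. Let $(g,b)\in G_{n+1}\times B_{n+1}$ and put $z=a_{n+1}(g)+b$. Then $h(z)\le6Q_{n+1}$ and
\[
|L(z)|\le|g|+|L(w_{n+1})|+\delta_{n+3}+6\delta_{n+2}\le5\delta_{n+1}.
\]
Write $z=b_1+\dots+b_{M_n}$ with $b_l\in B_n$, as in Lemma \ref{lem:correct}. Follow the route associated with $I_n(g,b)$. It makes $M_n$ steps inside the middle copy. If the $l$-th of these has value $g'$, write down $W_n(g',b_l)$ for it. For any other step, of value $g'$, write down $W_n(g',0)$. Let $W_{n+1}(g,b)$ be the resulting concatenation. The weights of its constituents add up to $w_{n+1}+z$, as required.

Every route begins with the step $\kappa_1$, so every word of level $n+1$ has $U_n=W_n(\kappa_1,0)$ as a proper prefix. The words $U_n$ therefore extend to a common infinite word. Let $E$ be the closure of the $\alpha$-orbit of $0$ that it codes.

\subsection{Analysis of the construction}

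Consider a word of level $n+1$ whose constituents have weights $u_1,\dots,u_r$, where $r=R_n+3$. If its route reaches $d\in D_n$ after $l$ steps, $0\le l<r$, set
\[
f_n(d)=\begin{cases}
L(u_1+\dots+u_l)&\text{if }d<2\delta_n,\\
-L(u_{l+1}+\dots+u_r)&\text{if }d\ge2\delta_n.
\end{cases}
\]
Put $f_n(d)=d$ if no such word visits $d$.

\begin{lem}\label{lem:f}
The value $f_n(d)$ does not depend on the word used to define it. Moreover $f_n(0)=0$ and $|f_n(d)-d|\le7\delta_{n+1}$.
\end{lem}

\begin{proof}
For $d$ in the first copy, the preceding constituents are determined by $d$. For $d$ in the third copy, the subsequent ones are. A point of the middle copy is visited by at most one word, because the intervals $I_n(g,b)$ are disjoint.

By \eqref{eq:R}, the errors in \eqref{eq:a} contribute at most $\delta_{n+1}$ to $f_n(d)-d$. The corrections contribute a partial sum $L(b_1+\dots+b_j)$, which has size at most $6\delta_{n+1}$.
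\end{proof}

Define compact sets
\[
K=\Bigl\{\sum_{n\ge n_0}d_n\Bigm|d_n\in D_n\Bigr\},\qquad K'=\Bigl\{\sum_{n\ge n_0}f_n(d_n)\Bigm|d_n\in D_n\Bigr\}.
\]

\begin{lem}\label{lem:cover}
Modulo one, $E$ is covered by finitely many translates of $K'$.
\end{lem}

\begin{proof}
Fix $m>n_0$. For $n_0\le n\le m$, split $U_m$ into its words of level $n$. Let $P_n\subseteq\R$ consist of the $L$-values of the partial sums of their weights, including the empty and the full sum. By the definition of $f_n$, a point of $P_n$ is obtained by adding some $f_n(d)$ to the initial or the final position of a word of level $n+1$. That is,
\[
P_n\subseteq P_{n+1}+f_n(D_n).
\]
The two points of $P_m$ are $O(\delta_m)$, so $P_{n_0}$ lies within $O(\delta_m)$ of $K'$. The set $P_{n_0}$ increases with $m$, and $K'$ is closed, so in fact $P_{n_0}\subseteq K'$. Finally, for large $m$ any given orbit point differs from a point of $P_{n_0}$ by the displacement along a prefix of a word of level $n_0$. There are finitely many such prefixes.
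\end{proof}

\subsection{Estimating the dimension}

Suppose that $(d_n)$ and $(d'_n)$ first differ at index $n$, and put $\Delta=|d_n-d'_n|\ge64\delta_{n+1}$. By Lemma \ref{lem:f}, the distance between the corresponding points, in $K$ and also in $K'$, differs from $\Delta$ by at most
\[
14\delta_{n+1}+\sum_{m>n}(3\delta_m+14\delta_{m+1})\le18\delta_{n+1}<\Delta/2.
\]
So $K$ and $K'$ are bi-Lipschitz equivalent, and Lemma \ref{lem:cover} gives $\dim_AE\le\dim_AK$.

The points of $K$ have binary expansions supported on
\[
J=\bigcup_{n\ge n_0}\bigl(J_n\cup\{n^2-1,n^2\}\bigr).
\]
Let $s>\lambda$. Any $m$ consecutive integers meet $O(\sqrt m)$ of the blocks $(n^2,(n+1)^2]$, and $s_n\le s$ for all but finitely many $n$. So they include at most $sm+O_s(\sqrt m)$ elements of $J$. Hence the part of $K$ in an interval of length $2^{-i}$ is covered by $2^{sm+O_s(\sqrt m)}$ intervals of length $2^{-i-m}$, uniformly in $i$. This gives $\dim_AK\le\lambda$ and proves Theorem \ref{thm:exponent}(1).

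\section{Lower bounds for the box dimension}\label{sec:lower}

\subsection{Paths and returns}

For Corollary \ref{cor:embed} it is useful to allow slightly more general sequences. An \emph{$\alpha$-path} is a sequence $t_n=t_0+\gamma_n\cdot\alpha\bmod1$, where the $\gamma_n\in\Z^k$ are distinct, $\gamma_0=0$, and the increments $\gamma_{n+1}-\gamma_n$ are bounded. Every $\alpha$-orbit is an $\alpha$-path. We always translate so that $t_0=0$.

A \emph{$\rho$-return} of the path is an integer vector $w=(\gamma_{n'}-\gamma_n,m)$ with $n<n'$ and $|L(w)|\le\rho$.

\begin{lem}\label{lem:u}
For each $\alpha$-path there is a non-zero $u\in\Z^{k+1}$ that lies in the real span of the $\rho$-returns for every $\rho>0$.
\end{lem}

\begin{proof}
Returns are non-zero, and they exist for every $\rho$ by the pigeonhole principle. Their spans decrease as $\rho$ decreases, so they are constant for $\rho\le\rho_0$. Let $u$ be any $\rho_0$-return.
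\end{proof}

\subsection{Covering numbers at two scales}

Feng and Xiong \cite{FX} exploited the fact that $qt_n$ moves slowly when $\|q\alpha\|$ is small. Yu \cite{Yu} obtained small values of $L$ from cycles in a graph of intervals. We combine these two ideas and estimate the volume spanned by a full independent set of cycles.

\begin{prop}\label{prop:key}
Let $E$ be the set of points of an $\alpha$-path. For all $q\in\N$ and $0<\delta\le1/q$,
\[
N(E,\delta)\gg\min\Bigl\{\frac1{\|q\alpha\|},\ \frac1{\delta\,N(E,1/q)^{k-1}}\Bigr\}.
\]
\end{prop}

\begin{proof}
A bounded neighborhood of $\{\gamma_n\}$ in $\Z^k$ is infinite and connected. By K\"onig's lemma it contains an infinite self-avoiding nearest-neighbor path, whose image lies in finitely many translates of $E$. So we may assume that the increments of $\gamma_n$ are of the form $\pm e_i$.

Write $\varepsilon=\|q\alpha\|=|q\alpha-p|$ with $p\in\Z^k$, and put $N_1=N(E,\delta)$, $N_2=N(E,1/q)$. The claim is trivial for bounded $q$, and also when $N_1\ge1/(6\varepsilon)$. So assume that $q$ is large and $N_1<1/(6\varepsilon)$. For $w=(v,m)$ define
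\[
\psi(w)=p\cdot v+qm=qL(w)-(q\alpha-p)\cdot v.
\]
The vector $u$ of Lemma \ref{lem:u} is fixed and $L(u)\ne0$, so
\begin{equation}\label{eq:psi}
|\psi(u)|\gg q.
\end{equation}

\emph{Step 1: a graph on the residues modulo $q$.}
Put $\theta=\max\{q\delta,2\varepsilon\}\le1$. For $\xi\in[0,1)$ let $x_n=q\gamma_n\cdot\alpha+\xi\in\R$, and let $X$ be the image of $\{x_n\}$ in $\R/q\Z$. Define
\[
A=\{a\in\Z/q\Z\mid\dist(a,X)\le2\},\qquad B=\{b\in\Z/q\Z\mid\dist(b,X)\le\theta\}.
\]
Then $B\cup(B-1)\subseteq A$ and $|A|\le6N_2$. The average of $|B|$ over $\xi$ is the measure of the $\theta$-neighborhood of $X$, which is at most $3\theta N_1$. Fix $\xi$ such that
\begin{equation}\label{eq:B}
|B|\le3\theta N_1<\frac{\theta}{2\varepsilon}.
\end{equation}

Whenever $a$ and $a+p_i$ both lie in $A$, draw a \emph{horizontal} edge from $a$ to $a+p_i$ with label $(e_i,0)\in\Z^k\times\Z$. Loops and multiple edges are allowed. A walk may traverse an edge backwards, which negates its label, and the label of a walk is the sum of the labels of its steps. A \emph{cycle} is a closed walk that repeats no edge, and no vertex except its base point. Splitting at repeated vertices shows that the label of any closed walk is a sum of labels of cycles.

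Call a connected component of the subgraph induced on $B$ \emph{essential} if it contains a closed walk with non-zero label. Let $J$ be the number of essential components. In each essential component $C$ choose one vertex $b_C$, and add a \emph{vertical} edge from $b_C-1$ to $b_C$ with label $(0,1)$. Let $G$ be the resulting graph on $A$.

A walk with label $(v,j)$ advances by $p\cdot v+j$ modulo $q$. Hence the label of a closed walk equals $(v,-\psi(w))$ for a unique $w=(v,m)\in\Z^{k+1}$, which we call its \emph{class}. The class depends additively on the label. Since $|p|=O(q)$, the class of a cycle of length $\ell$ satisfies
\begin{equation}\label{eq:cycle}
|w|\ll\ell\le|A|,\qquad|\psi(w)|\le J.
\end{equation}

\emph{Step 2: if $y\in\R$ and $|y-x_n|\le\varepsilon$, then $G$ contains a walk from $\lfloor y\rfloor$ to $\lfloor x_n\rfloor$ with label $(0,\lfloor x_n\rfloor-\lfloor y\rfloor)$.}
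Both residues lie in $A$. If the two integers differ, they are $b-1$ and $b$ in some order, where $|b-x_n|\le\varepsilon$. For $0\le l\le|B|$ put $b_l=b+p\cdot(\gamma_{n+l}-\gamma_n)$. By \eqref{eq:B} and $\varepsilon\le\theta/2$,
\[
|b_l-x_{n+l}|\le(l+1)\varepsilon\le\theta.
\]
So the $b_l$ form a horizontal walk in $B$, and two of them agree modulo $q$. The closed walk between these two has non-zero label, because the $\gamma_n$ are distinct. Thus the component $C$ of $b$ is essential.

Choose a horizontal walk in $C$ from $b$ to $b_C$. Follow its translate from $b-1$ to $b_C-1$, take the vertical edge, and follow the original walk backwards to $b$. The total label is $(0,1)$. This walk or its reverse is the one required.

\emph{Step 3: every $(\varepsilon/q)$-return is the class of a closed walk.}
The number $y=x_n+p\cdot(\gamma_{n+1}-\gamma_n)$ is within $\varepsilon$ of $x_{n+1}$. So one horizontal step, followed by a walk from Step 2, leads from $\lfloor x_n\rfloor$ to $\lfloor x_{n+1}\rfloor$. Concatenating, we get for $n<n'$ a walk from $\lfloor x_n\rfloor$ to $\lfloor x_{n'}\rfloor$ whose label $(v,j)$ satisfies
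\[
v=\gamma_{n'}-\gamma_n,\qquad p\cdot v+j=\lfloor x_{n'}\rfloor-\lfloor x_n\rfloor\quad\text{in }\Z.
\]
If $w=(v,m)$ is an $(\varepsilon/q)$-return, then $x_n-qm$ is within $\varepsilon$ of $x_{n'}$. Step 2, read backwards, continues the walk to $\lfloor x_n\rfloor-qm$. The walk is now closed, and its label $(v,j')$ satisfies $p\cdot v+j'=-qm$. Its class is therefore $w$.

\emph{Step 4: a determinant.}
Let $V\subseteq\R^{k+1}$ be the span of the classes of cycles. By Step 3 it contains $u$, so by \eqref{eq:psi} the linear form $\psi|_V$ has norm $\gg q$. In particular some cycle uses a vertical edge, so $J\ge1$ and $B\ne\emptyset$. Now \eqref{eq:B} forces $\theta>2\varepsilon$, and hence $\theta=q\delta$.

The smallest essential component has at most $|B|/J$ vertices. It contains a horizontal cycle whose class $w_0$ satisfies
\[
w_0\ne0,\qquad\psi(w_0)=0,\qquad|w_0|\ll|B|/J.
\]
Extend $w_0$ to a basis $w_0,\dots,w_r$ of $V$ consisting of classes of cycles. Here $1\le r\le k$. These are integer vectors, so their Gram determinant is at least one.

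Write them in orthonormal coordinates on $V$ whose first coordinate is $\psi$ divided by the norm of $\psi|_V$. This coordinate vanishes on $w_0$, and by \eqref{eq:cycle} it is $O(J/q)$ on the other $w_i$. Also $|w_i|\ll N_2$. Expanding the determinant along the first coordinate gives
\[
1\ll\frac Jq\cdot\frac{|B|}J\cdot N_2^{r-1}\le3\delta N_1N_2^{k-1},
\]
which proves the proposition.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:exponent}}\label{sec:proofs}

Every $\alpha$-set contains an $\alpha$-path, so for the lower bounds it suffices to consider the set $E$ of points of such a path.

\emph{The bound $1/k$.} Given $0<\delta<1$, Dirichlet's theorem provides $1\le q\le1/\delta$ with $\|q\alpha\|\ll\delta^{1/k}$. Since $N(E,1/q)\le N(E,\delta)$, either alternative in Proposition \ref{prop:key} yields
\begin{equation}\label{eq:lower}
N(E,\delta)\gg\delta^{-1/k}.
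\end{equation}

\emph{Theorem \ref{thm:exponent}(2).} Let $\udim E<\sigma<1$, and suppose there is a $\tau$ with
\[
\frac{(k-1)\sigma^2}{1-\sigma}<\tau<\lambda(\alpha).
\]
By \eqref{eq:lower} we have $\sigma>1/k$, and hence $\tau>\sigma$. Take arbitrarily large $q$ with $\|q\alpha\|\le q^{-\tau}$, and put $\delta=q^{-\tau/\sigma}\le1/q$. Then $N(E,\delta)=o(\delta^{-\sigma})=o(1/\|q\alpha\|)$. So for large $q$ the proposition gives
\[
1\ll\delta N(E,\delta)N(E,1/q)^{k-1}\le q^{(k-1)\sigma-\tau(1-\sigma)/\sigma}.
\]
The exponent is negative, which is a contradiction. Thus $\lambda(\alpha)\le(k-1)\sigma^2/(1-\sigma)$, and we let $\sigma$ decrease to $s$.

\emph{The equivalence in Theorem \ref{thm:main}.} Clearly (2) implies (1). Putting $s=1/k$ in Theorem \ref{thm:exponent}(2) gives $\lambda(\alpha)\le1/k$, so (1) implies (3).

Assume (3). Section \ref{sec:construction} gives an orbit closure $E$ with $\dim_AE\le1/k$, and it remains to see that its Hausdorff dimension is at least $1/k$. Let $0<\sigma<1/k$. By Khintchine's transference principle \cite[Chapter V]{Ca}, condition (3) implies $\|v\cdot\alpha\|\gg_\sigma|v|^{-1/\sigma}$ for all non-zero $v\in\Z^k$. Hence successive visits of the orbit to an arc $I$ are $\gg_\sigma|I|^{-\sigma}$ steps apart. Any weak-$*$ limit $\mu$ of the empirical measures of the orbit is therefore a probability measure on $E$ with $\mu(I)\ll_\sigma|I|^\sigma$ for all open arcs $I$. The mass distribution principle completes the proof.

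\section{Assouad dimension along positive density sequences}\label{sec:assouad}

Here we prove Theorem \ref{thm:assouad}. The idea is that a finite piece of an orbit can branch at only a limited number of scales.

Let $F=\{t_n\mid n\in U\}$ and $s>\dim_AF$. Fix a multiple $b$ of $4$, so large that $N(F\cap I,|I|/b)\le b^s$ for every arc $I$. Constants in this section may depend on $b$ and $U$.

For $Q\in\N$, choose $Y\subseteq F$ with $|Y|\ge d^*(U)Q$, coming from a window of $Q$ consecutive times. Let $S$ be the set of $j\ge1$ such that some two points of $Y$ are at a distance in $(b^{-j-1},b^{-j}]$, and put $m=|S|$.

For $j\ge1$ outside $S$, an arc of length $b^{-j}$ meets $Y$ in a set of diameter at most $b^{-j-1}$, so $N(Y,b^{-j-1})=N(Y,b^{-j})$. For $j\in S$ we have $N(Y,b^{-j-1})\le b^sN(Y,b^{-j})$. Therefore
\begin{equation}\label{eq:branch}
Q\ll|Y|\le b\cdot b^{sm}.
\end{equation}
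In particular $m\to\infty$ as $Q\to\infty$.

For each $j\in S$ choose a distance witnessing this, and let $z_j$ be its largest integer multiple not exceeding $b^{-j}$. Then $b^{-j}/2<z_j\le b^{-j}$, and $z_j\equiv v_j\cdot\alpha\pmod 1$ for some $v_j\in\Z^k$ with $|v_j|\le bQ$. Since
\[
\frac b4\sum_{i>j}b^{-i}<\frac{b^{-j}}2\qquad(j\ge0),
\]
the sums $\sum_{j\in S}c_jz_j$ with integers $0\le c_j<b/4$ are distinct points of $[0,1/2)$. Each is congruent to some $v\cdot\alpha$ with $|v|\le mb^2Q$. Counting such $v$ and using \eqref{eq:branch},
\[
(b/4)^m\ll(mQ)^k\ll m^kb^{skm}.
\]
Letting $Q\to\infty$ gives $b/4\le b^{sk}$. Letting $b\to\infty$ then gives $s\ge1/k$, as required.

\section{Subsequences of box dimension zero}\label{sec:dichotomy}

\subsection{Liouville relations}

Say that $\alpha$ \emph{has $r$ Liouville relations} if, for every $A>0$, there are arbitrarily large $H$ admitting linearly independent $w_1,\dots,w_r\in\Z^{k+1}$ with $h(w_i)\le H$ and $|L(w_i)|\le H^{-A}$.

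\begin{lem}\label{lem:two}
If an $\alpha$-path satisfies $\udim\{t_n\mid n\in U\}=0$ for some $U$ with $d^*(U)>0$, then $\alpha$ has two Liouville relations.
\end{lem}

\begin{proof}
For $H\in\N$, let $w_H$ minimize $|L(w)|$ among non-zero $w\in\Z^{k+1}$ with $h(w)\le H$. Fix $A$. Choose $c>0$ so small that, for large $H$, the vectors $\gamma_n$ in any window of $\lfloor cH\rfloor$ times differ by at most $H-1$. Some such window contains $\gg H$ elements of $U$, whereas $o(H)$ arcs of length $H^{-A}$ cover $\{t_n\mid n\in U\}$. So $|L(w_{H-1})|\le H^{-A}$ for all large $H$.

As $L(w_H)$ is non-zero and tends to zero, $|L(w_H)|<|L(w_{H-1})|$ for infinitely many $H$. For these $H$ we also have $h(w_H)>h(w_{H-1})$. The two inequalities together show that $w_H$ and $w_{H-1}$ are not proportional.
\end{proof}

The next proposition extends the result of Baker quoted in the introduction. Like his proof, ours uses continued fractions to separate points of the orbit.

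\begin{prop}\label{prop:liouville}
If $k\ge2$ and $\alpha$ has $k-1$ Liouville relations, then every $\alpha$-path has upper box dimension one.
\end{prop}

\begin{proof}
Let $E$ be the set of points of the path. If $\lambda(\alpha)=\infty$, the claim follows from Theorem \ref{thm:exponent}(2), which we proved for paths. So assume $\lambda(\alpha)<\infty$. Fix an integer $a>\lambda(\alpha)+3$ and let $A=k(a^3+1)$. Take relations $w_i=(v_i,m_i)$, $1\le i\le k-1$, with $H$ large. Put $P=H^k$ and $\eta=P^{-a^3}$.

The $v_i$ are linearly independent. Otherwise some integer combination of the $w_i$, with coefficients $O(H^k)$, would equal $(0,m)$ with $0<|m|=O(H^{k-A})$. After reordering coordinates, the square matrix formed by the first $k-1$ coordinates of the $v_i$ is invertible. Let $D$ be the absolute value of its determinant. Solving for $\alpha_1,\dots,\alpha_{k-1}$ by Cramer's rule gives $\ell\in\Z^k$ and $\zeta\in\R^k$ with
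\begin{equation}\label{eq:rankone}
D\alpha\equiv\alpha_k\ell+\zeta\pmod{\Z^k},\qquad1\le D\le P,\quad|\ell|\le P,\quad|\zeta|\le\eta.
\end{equation}

Let $q$ be the largest denominator of a convergent of $\alpha_k$ with $q\le P^{a^2}$. By the basic properties of convergents,
\begin{equation}\label{eq:cf}
\|q\alpha_k\|\le P^{-a^2},\qquad\|j\alpha_k\|>\frac1{2q}\quad\text{for }0<|j|<q.
\end{equation}
If $q\le P^a$, then $qD\le P^{a+1}$ and $\|qD\alpha\|\le2(P^{a+1})^{-(a-1)}$. This is impossible for large $H$, because $a-1>\lambda(\alpha)$. Hence $P^a<q\le P^{a^2}$.

Put $j_n=\ell\cdot\gamma_n$ and $y_n=\zeta\cdot\gamma_n$. These sequences start at $0$, their increments are $O(P)$ and $O(\eta)$ respectively, and
\[
Dt_n\equiv j_n\alpha_k+y_n\pmod1.
\]
We claim that for some $n$,
\begin{equation}\label{eq:exit}
|j_n|\ge q/2\quad\text{or}\quad|y_n|\ge1/(8q).
\end{equation}
Suppose not, and let $w=(v,m)$ be a $1/(4qD)$-return. Then
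\[
DL(w)\equiv(\ell\cdot v)\alpha_k+\zeta\cdot v\pmod 1,\qquad|\ell\cdot v|<q,\qquad|\zeta\cdot v|<\frac1{4q}.
\]
By \eqref{eq:cf} this forces $\ell\cdot v=0$, and then $DL(w)=\zeta\cdot v$ in $\R$. By linearity the last identity also holds for the fixed vector $u$ of Lemma \ref{lem:u}. It gives $|L(u)|=O(\eta)$, which is false for large $H$. This proves the claim.

Let $n_*$ be the first time at which \eqref{eq:exit} holds, and consider the times $n<n_*$.

If $|j_{n_*}|\ge q/2$, then $j_n$ takes $\gg q/P$ values at these times. By \eqref{eq:cf}, points $Dt_n$ with different $j_n$ are more than $1/(4q)$ apart. So
\[
N\bigl(E,1/(4qP)\bigr)\gg q/P,\qquad\text{where }P<q^{1/a}.
\]

If instead $|y_{n_*}|\ge1/(8q)$, then $\gg1/(q\eta)$ arcs of length $\eta$ are needed to cover these $y_n$. They lie in at most $q+1$ translates of $DE$, so
\[
N(E,P^{-a^3-1})\ge N(DE,\eta)\gg\frac1{q^2\eta}\ge P^{a^3-2a^2}.
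\]

Letting $H\to\infty$, we conclude that
\[
\udim E\ge\min\Bigl\{\frac{a-1}{a+1},\ \frac{a^3-2a^2}{a^3+1}\Bigr\}.
\]
Now let $a\to\infty$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:dichotomy} and Corollary \ref{cor:embed}}

For $k=2,3$, Lemma \ref{lem:two} supplies the $k-1$ relations needed in Proposition \ref{prop:liouville}. For $k=1$ we use \eqref{eq:lower}. This proves Theorem \ref{thm:dichotomy}, and proves it for $\alpha$-paths as well as orbits.

The corollary rests on the following criteria. For a finite set $\Lambda\subseteq\R$, a \emph{$\Lambda$-multi-rotation} is a sequence in $\R/\Z$ with increments in $\Lambda$.

\begin{thm}[{Algom--Hochman--Wu \cite[Theorems 1.5 and 1.6]{AHW}}]\label{thm:AHW}
Let $X,Y\subseteq\R$ be non-trivial strongly separated self-similar sets, where $X$ is homogeneous with ratio $r$ and $Y$ has ratios $\rho_j$. Let $\Lambda=\{\log\rho_j/\log r\}_j$, and suppose $1\notin\operatorname{span}_\Q\Lambda$. Then $X$ does not embed affinely in $Y$, provided that one of the following holds:
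\begin{enumerate}
\item Every subsequence of positive lower density of every $\Lambda$-multi-rotation has positive upper box dimension.
\item $\dim Y$ is less than the infimum of the upper box dimensions of $\Lambda$-multi-rotations.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Corollary \ref{cor:embed}]
Let $\varphi$ be a defining map of $X$ whose ratio has logarithm outside $V$, and let $\varphi'$ be another defining map. The maps $\varphi^n\varphi'$ and $\varphi'\varphi^n$ generate a homogeneous, strongly separated subset of $X$. For $n=1$ or $n=2$ its ratio $r$ satisfies $\log r\notin V$. So we may assume that we are in the setting of Theorem \ref{thm:AHW}.

Let $\alpha\in\R^k$ be a basis of the additive group generated by $\Lambda$. It is independent, since $1\notin\operatorname{span}_\Q\Lambda$. The elements of $\Lambda$ are positive, so the real partial sums of a $\Lambda$-multi-rotation are distinct. Hence every $\Lambda$-multi-rotation is an $\alpha$-path.

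If $\dim Y<1/k$, then (2) holds by \eqref{eq:lower}. If $k\le3$ and (1) fails, then every $\alpha$-path has upper box dimension one. Strong separation gives $\dim Y<1$, so again (2) holds.
\end{proof}

\end{document}
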